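\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{athm}[subsection]{Theorem}
\newtheorem{alem}[subsection]{Lemma}
\newtheorem{aprop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{adefi}[subsection]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbf R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Compactification without New Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

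\begin{document}

\begin{abstract}
In characteristic zero, we show that a normal scheme $X$, separated and essentially of finite type over an excellent base with a dualizing complex, has a normal compactification whose singular locus is just the closure of that of $X$. At the same time, the cokernel of the trace map from a resolution acquires no associated point at infinity. In particular, weakly rational singularities can be preserved under compactification in every dimension. We give consequences for dualizing sheaves. We also show that being essentially of finite type is not a local property of ring homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a separated essentially finite-type map of noetherian schemes. By Nagata's theorem (\cite{Ng}, \cite{Con}) and its extension by Nayak \cite[Theorem 4.1]{Ny}, $f$ is the composite of a localizing immersion $X\to Y$ and a proper map $Y\to S$. This suffices for constructing the functor $f^!$ of Grothendieck duality. It gives no control, however, on the singularities of $Y$ or on the behavior of its dualizing sheaf at infinity. For regular $X$ in characteristic zero, Hironaka's theorem supplies a regular $Y$. For singular $X$, every $Y$ is singular along the closure of $\Sing X$, and the most one can ask is that nothing new should happen at infinity.

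We prove that this can be arranged, in two senses at once, for \emph{every} normal $X$, with no restriction on its singularities. Assume that $S$ is a separated quasi-excellent $\Q$-scheme with a dualizing complex. Then there is a normal compactification $Y$ such that
\begin{itemize}
\item $\Sing Y$ is the closure of $\Sing X$;
\item if $\rho\colon\wt Y\to Y$ is a resolution, then every associated point of the cokernel of the trace map $\rho_*\omega_{\wt Y}\to\omega_Y$ lies in $X$.
\end{itemize}
When $f$ is of finite type, the boundary is moreover a simple normal crossings divisor on the regular locus of $Y$. Such compactifications are cofinal among all compactifications (Theorem~\ref{thm:comp}). All this comes from a theorem on projective modifications, Theorem~\ref{thm:main}.

The second property has the following consequence. By Kempf's criterion, a normal scheme has rational singularities when it is Cohen--Macaulay and the trace map above is onto. Kebekus and Schnell call the singularities \emph{weakly rational} when the second condition holds, and prove that for complex varieties it is equivalent to the extension of all differential forms from the smooth locus to a resolution \cite{KS}. We obtain that any normal scheme of the above kind has a weakly rational projective modification which leaves the weakly rational locus untouched (Theorem~\ref{thm:wr}). This is the counterpart, for the second condition in Kempf's criterion, of \v{C}esnavi\v{c}ius's Macaulayfication theorem \cite{Ce} for the first.

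Resolution of singularities does not give these results directly. One can resolve away from the closure of $\Sing X$ and extend the blow-up across that closure. But the extension has uncontrolled singularities in its fibers, these meet the closure of $\Sing X$ again, and there is no evident reason for repetition to help. Our construction therefore blows down as well as up. Given ideals $\fb\subset\fa$ defining two successive blow-ups, we blow up $\fb+(s)$, where $s$ is one general element of $\fa$. The result is well behaved along a relatively ample divisor, so its bad points are isolated in their fiber. Isolated singular points can then be resolved, and isolated failures of the trace condition are ruled out by a vanishing theorem. The last argument is modeled on Lipman's reduction to pseudo-rational singularities in dimension two \cite{Li}. The induction by localization is in the spirit of \cite{Te1}, and Lemma~\ref{lem:bertini} adapts the familiar argument that rational singularities pass to general hyperplane sections.

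Consequences for dualizing sheaves are collected in Theorem~\ref{thm:duality}. In \ref{ssec:example} we answer the question left open in \cite[2.3]{Ny}: an essentially finite-type map of affine schemes need not come from an essentially finite-type homomorphism of rings.

The earlier results known to us treat particular classes of singularities. Besides the Cohen--Macaulay case (\cite{Ka}, \cite{Ce}), there are partial desingularizations that preserve normal crossings (\cite{BM}, \cite{AT}, \cite{Wl}), and the minimal model program compactifies log terminal and log canonical pairs (\cite{BCHM}, \cite{HX}). Here no assumption is made on depth, on discrepancies, or on the canonical divisor being $\Q$-Cartier. Our results have two limitations. We do not claim that $Y$ is Cohen--Macaulay when $X$ is. We also prove nothing about compactification in positive or mixed characteristic. Resolution in positive characteristic has recently been announced (see \cite{PS}, and Remark~2 there), but our proof also uses Bertini's theorem and Grauert--Riemenschneider vanishing.

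\section{Preliminaries on the trace map}

\subsection{}\label{ssec:conv}
Call a scheme \emph{admissible} if it is a separated noetherian quasi-excellent $\Q$-scheme having a dualizing complex. Such a scheme is finite-dimensional and universally catenary. Any scheme separated and essentially of finite type over it is again admissible. For a point $x$ of a scheme $X$ we write $\codim x=\dim\cO_{X,x}$. If $\pi\colon Y\to X$ is a proper birational map of integral admissible schemes and $x=\pi(y)$, then the dimension formula reads
\begin{equation}\label{eq:dim}
\codim y=\codim x-\trdeg_{k(x)}k(y).
\end{equation}

Let $X$ be normal, integral and admissible. Fix a dualizing complex $\omega_X^\bullet$, shifted so that its lowest nonzero homology sheaf $\omega_X$ is in degree~$0$. For $\pi$ as above put $\omega_Y^\bullet=\pi^!\omega_X^\bullet$ and $\omega_Y=H^0\omega_Y^\bullet$. These sheaves are torsion-free of rank one with a common generic stalk, and the trace map $\pi_*\omega_Y\to\omega_X$ is an inclusion. If $Y$ is normal, then $\omega_Y$ is reflexive, so membership in it can be tested at points of codimension one. The stalk of $\omega_Y$ at such a point $y$ depends only on the valuation ring $\cO_{Y,y}$.

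\begin{adefi}
A \emph{pair} $(X,\Delta)$ is a normal integral admissible scheme $X$ together with an effective Cartier divisor $\Delta$, possibly empty. A point $x\in X$ is an \emph{snc point} if $\cO_{X,x}$ is regular and $\Delta$ is defined at $x$ by a monomial in a regular system of parameters.
\end{adefi}

The snc points form an open set containing all points of codimension at most one. A normal integral admissible scheme dominating $X$ will always be regarded as a pair by pulling back $\Delta$.

\subsection{}\label{ssec:quoted}
We use the following known results.

(a) \emph{Every pair $(X,\Delta)$ has a blow-up $\rho\colon\wt X\to X$, with center containing no snc point, such that every point of $\wt X$ is snc} (\cite{Hi}, \cite{Sz}, \cite{Te1}, \cite{Te2}). We call $\rho$ a \emph{log resolution}. A \emph{resolution} is any proper birational map with regular source.

(b) \emph{If $\rho\colon\wt X\to X$ is a resolution of an integral admissible scheme, then $R^i\rho_*\omega_{\wt X}=0$ for $i>0$.} More generally, if $q$ is a proper surjection from a regular integral scheme $W$ to an integral admissible scheme, and the invertible sheaf $L$ is $q$-big and $q$-semiample, then $R^iq_*(\omega_W\otimes L)=0$ for $i>0$. See \cite{GR} and, in this generality, \cite{Mu}.

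(c) \emph{If $X$ is regular, then $\rho_*\omega_{\wt X}=\omega_X$ for every resolution $\rho$} \cite[\S4]{LT}.

\subsection{}\label{ssec:K}
Let $X$ be normal, integral and admissible. By \ref{ssec:quoted}(c), the sheaves
\[
\cK_X=\rho_*\omega_{\wt X}\subset\omega_X,\qquad \cQ_X=\omega_X/\cK_X
\]
do not depend on the resolution $\rho$, and $\cQ_X$ is supported in $\Sing X$. We say that $X$ is \emph{weakly rational} at $x$ if $\cQ_{X,x}=0$. Changing $\omega_X^\bullet$ only twists $\cQ_X$ by an invertible sheaf.

Let $\pi\colon Y\to X$ be proper and birational with $Y$ normal. Applying \ref{ssec:quoted}(b) to a resolution of $Y$, regarded once over $Y$ and once over $X$, gives
\begin{equation}\label{eq:K}
\pi_*\cK_Y=\cK_X,\qquad R^i\pi_*\cK_Y=0\quad(i>0).
\end{equation}

\begin{adefi}
Let $(X,\Delta)$ be a pair and $U=X\setminus\Delta$. Let $B_1(X)$ be the closure of the set of points that are neither snc nor in the closure of $\Sing U$. Let $\cT_X\subset\cQ_X$ be the subsheaf of sections supported in $\Delta$. The \emph{bad locus} of the pair is
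\[
B(X)=B_1(X)\cup\Supp\cT_X .
\]
\end{adefi}

\subsection{}\label{ssec:bad}
The set $B(X)$ is closed, it lies in $\Delta$, and all its points have codimension at least two. Let $t$ be an equation of $\Delta$ at $x$. Then \emph{$x\notin B(X)$ if and only if the following two conditions hold:}
\begin{enumerate}
\item \emph{every point of $\Spec\cO_{X,x}$ is snc or is a specialization of a singular point at which $t$ is invertible;}
\item \emph{$t$ is a nonzerodivisor on $\cQ_{X,x}$.}
\end{enumerate}
In particular, whether $x$ is bad depends only on $\cO_{X,x}$ and $t$.

\subsection{}\label{ssec:models}
A \emph{model} of a pair $(X,\Delta)$ is a proper birational map $\pi\colon Y\to X$, with $Y$ normal and integral, for which there is an effective Cartier divisor $F$ on $Y$ lying over $B(X)$ such that $\cO_Y(-F)$ is $\pi$-ample. A model is projective. Over $X\setminus B(X)$ it is finite and birational, hence an isomorphism. Therefore $\pi(B(Y))\subset B(X)$.

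Suppose $g\colon Z\to Y$ is a model of $Y$, or the normalized blow-up of a closed subscheme lying over $B(X)$. Then \emph{$Z$ is a model of $X$}. Indeed, there is an effective Cartier divisor $E$ over $B(X)$ with $\cO_Z(-E)$ ample over $Y$, and $\cO_Z(-mg^*F-E)$ is ample over $X$ for $m\gg0$.

\section{A global modification}

The aim of this section is Theorem~\ref{thm:main}, which provides a model with empty bad locus.

\subsection{}\label{ssec:large}
Let $(X,\Delta)$ be a pair and fix a resolution $\rho\colon\wt X\to X$. Only finitely many prime divisors $G_1,\dots,G_r$ of $\wt X$ lie over $B(X)$. Call a model $Y$ \emph{large} if the valuation ring of each $G_j$ is a local ring of $Y$. This property survives any further modification that is an isomorphism over the points of codimension one. In particular, a model of a large model is large.

\begin{alem}\label{lem:large}
Large models exist.
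\end{alem}

\begin{proof}
Let $v$ be the valuation of $G=G_j$, let $x\in B(X)$ be its center, and put $c=\codim x$. By \eqref{eq:dim}, the residue field of $v$ has transcendence degree $c-1$ over $k(x)$. Choose $f_0,\dots,f_{c-1}\in\cO_{X,x}$, all of the same value $m$, such that the residues of $f_1/f_0,\dots,f_{c-1}/f_0$ are algebraically independent over $k(x)$. The ideal $\fa_j=\rho_*\cO_{\wt X}(-mG)$ is trivial outside $B(X)$.

Let $Y$ be the normalized blow-up of $\fa_1\cdots\fa_r$, and let $y$ be the center of $v$ on $Y$. The ideal $\fa_j\cO_{Y,y}$ is principal and $f_0$ is an element of least value in it, so $f_0$ generates it. Hence all the $f_i/f_0$ lie in $\cO_{Y,y}$, and \eqref{eq:dim} gives $\codim y\le1$. As $Y$ is normal, $\cO_{Y,y}$ is the valuation ring of $v$.
\end{proof}

\begin{alem}\label{lem:nosections}
If $\pi\colon Y\to X$ is a large model, then $\pi_*\cT_Y=0$.
\end{alem}

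\begin{proof}
Let $\omega_Y'\subset\omega_Y$ be the preimage of $\cT_Y$. It consists of the sections whose restriction to $U=X\setminus\Delta$ lies in $\cK_U$. Define $\omega'_X$ in the same way, so that $\pi_*\omega_Y'\subset\omega'_X$. In view of \eqref{eq:K} and the exact sequence
\[
0\to\cK_Y\to\omega_Y'\to\cT_Y\to0,
\]
it is enough to show that $\pi_*\omega_Y'\subset\cK_X$.

Let $\eta$ be a section of $\pi_*\omega'_Y$ over an open set $V$. We check that $\eta$ lies in $\omega_{\wt X}$ at the generic point of each prime divisor $G$ of $\rho^{-1}V$. Let $x$ be the image of that point. If $x\notin B(X)$, then $\eta\in\omega'_{X,x}=\cK_{X,x}$, which suffices. If $x\in B(X)$, then the valuation ring of $G$ is a local ring of $\pi^{-1}V$, and the assertion follows from \ref{ssec:conv}.
\end{proof}

A statement about $s=\sum\lambda_is_i$ is said to hold for \emph{general} $s$ if it holds for all rational vectors $(\lambda_i)$ outside a proper Zariski closed subset. Note that if $\kappa$ is any field of characteristic zero, then a general rational vector lies in any prescribed nonempty open subset of affine space over $\kappa$.

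\begin{alem}\label{lem:bertini}
Let $(Z,\Delta)$ be a pair with $Z$ proper over an admissible local scheme. Let $E$ be an effective Cartier divisor supported in $\Delta$, and let $M$ be an invertible sheaf generated by global sections $s_0,\dots,s_n$. Then a general $s=\sum\lambda_is_i$ has the following property.

Let $z\notin B(Z)$ be a closed point at which $s$ vanishes, and let $e,\sigma\in\cO_{Z,z}$ be local equations of $E$ and of $s$. Then $\fm_z$ and $\sigma/e$ generate a maximal ideal of $\cO_{Z,z}[\sigma/e]$. The spectrum $D$ of the localization at this ideal is normal, and $B(D)=\emptyset$.
\end{alem}

\begin{proof}
Let $\rho\colon\wt Z\to Z$ be a log resolution. Let $C$ be the closure of $\Sing(Z\setminus\Delta)$, with its reduced structure. A general $s$ satisfies the following two conditions.

(a) \emph{$s$ is a nonzerodivisor on each of the coherent sheaves}
\[
\cO_Z,\quad \cO_E,\quad R^1\rho_*\cO_{\wt Z},\quad H^1\omega_Z^\bullet,\quad
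\cQ_Z\otimes\cO_\Delta,\quad \cO_C\otimes\cO_\Delta .
\]
This only asks that $s$ not vanish at finitely many associated points.

(b) \emph{At each closed point of $\wt Z$ where $s$ vanishes, a local equation of $s$ and local equations of the components of $\rho^{-1}\Delta$ through that point form part of a regular system of parameters.} To see this, stratify the closed fiber of $\wt Z$ by smooth varieties over the residue field of the base, in such a way that each component of $\rho^{-1}\Delta$ contains or misses each stratum. By Bertini's theorem in characteristic zero, $s$ cuts out a smooth divisor, possibly empty, on every stratum. Thus at a closed point of a stratum with ideal $I$, the equation of $s$ is not in $\fm^2+I$, whereas the equations of the components through the point are in $I$.

Now fix $z$ and put $h=eT-\sigma\in\cO_{Z,z}[T]$. Since $e$ is a nonzerodivisor and $\sigma$ is a nonzerodivisor modulo $e$, we have $\cO_{Z,z}[T]/(h)=\cO_{Z,z}[\sigma/e]$. So $D$ is the divisor $h=0$ in
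\[
P=\Spec\cO_{Z,z}[T]_{(\fm_z,T)} .
\]
If $\sigma$ is a nonzerodivisor on an $\cO_{Z,z}$-module $N$, then $h$ is a nonzerodivisor on $N[T]$, as one sees from the term of lowest degree. Hence $h$ is a nonzerodivisor on the pullback to $P$ of each sheaf in (a).

Write $\rho$ also for the resolution $\wt P=\wt Z\times_ZP\to P$, and let $\wt D=\rho^{-1}D$. We take for $\omega_P^\bullet$ the pullback of $\omega_Z^\bullet$. By flat base change, $\cQ_P$ and $R^1\rho_*\cO_{\wt P}$ are the pullbacks of $\cQ_Z$ and $R^1\rho_*\cO_{\wt Z}$. Since $(h,T)=(\sigma,T)$, condition (b) shows that the closed points of $\wt D$ are snc. Hence all its points are snc.

As $h$ is a nonzerodivisor on $R^1\rho_*\cO_{\wt P}$, we get $\rho_*\cO_{\wt D}=\cO_D$. Therefore $D$ is normal and $\wt D$ is connected. Moreover $\wt D\to D$ is a resolution, because $\rho$ is an isomorphism over the points of codimension one of $P$.

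The cones of $h$ on $\omega_P^\bullet$ and on $\omega_{\wt P}$ are dualizing complexes for $D$ and $\wt D$, and the trace map of $\rho$ induces that of $\wt D\to D$. Taking homology, we obtain a surjection $\omega_P\to\omega_D$ with kernel $h\omega_P$, since $h$ is a nonzerodivisor on $H^1\omega_P^\bullet$. It carries $\cK_P$ onto $\cK_D$, since $R^1\rho_*\omega_{\wt P}=0$. Thus
\[
\cQ_D=\cQ_P/h\cQ_P .
\]

It remains to check the conditions in \ref{ssec:bad}. Let $t$ be an equation of $\Delta$ at $z$. If $t$ is a unit, there is nothing to prove. Otherwise, as $z\notin B(Z)$, the element $t$ is a nonzerodivisor on $\cQ_P$, while $h$ is one on $\cQ_P/t\cQ_P$. Regular sequences on a finite module over a local ring may be permuted. So $t$ is a nonzerodivisor on $\cQ_D$, which is \ref{ssec:bad}(ii).

The same argument with $\cO_C$ in place of $\cQ_Z$ shows that $t$ is a nonzerodivisor on the structure sheaf of $D\times_ZC$. Hence each point of $D$ over $C$ is a specialization of a point over $C\setminus\Delta$. The latter point is singular on $D$, because $e$ is invertible there and so its local ring is a local ring of $Z$. Finally, a point of $D$ not over $C$ lies over an snc point of $Z$, since $z\notin B(Z)$. There $\wt D\to D$ is an isomorphism, so the point is snc. This is \ref{ssec:bad}(i).
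\end{proof}

\subsection{}
For $d\ge1$ consider the following statement.

\smallskip
$(\mathrm M_d)$ \emph{Every pair $(X,\Delta)$ has a model $\pi\colon Y\to X$ such that all points of $\pi(B(Y))$ have codimension greater than $d$.}
\smallskip

By \ref{ssec:bad}, $(\mathrm M_1)$ holds with $Y=X$.

\begin{aprop}\label{prop:step}
Let $d\ge2$ and assume $(\mathrm M_{d-1})$. Let $\pi\colon Y\to X$ be a large model of a pair $(X,\Delta)$, put $W=\pi(B(Y))$, and let $x$ be a generic point of $W$ with $\codim x=d$. Then there is a large model $\pi''\colon Y''\to X$ such that $\pi''(B(Y''))\subset W\setminus\{x\}$.
\end{aprop}

\begin{proof}
Apply $(\mathrm M_{d-1})$ to $Y$. We obtain a model $g\colon Z\to Y$ such that all points of the closed set $\Sigma=g(B(Z))$ have codimension at least $d$ in $Y$. By \eqref{eq:dim}, every point of $\Sigma\cap\pi^{-1}(x)$ is closed in $\pi^{-1}(x)$. So this set is finite.

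Let $F$ on $Y$ and $E$ on $Z$ be divisors as in the definition of a model; thus $E$ lies over $B(Y)$. Replace $F$ by a large multiple, and then both $F$ and $E$ by a common large multiple. We may then assume that $\cO_Y(-F)$ is generated over $X$ and that $\cO_Z(-g^*F-E)$ is very ample over $X$. Consider the ideals
\[
\fb=(\pi g)_*\cO_Z(-g^*F-E)\ \subset\ \fa=\pi_*\cO_Y(-F)\ \subset\ \cO_X .
\]
Then $Z$ is the blow-up of $\fb$, the ideal $\fa\cO_Y$ is invertible, and $\fb\cO_Z=\fa\cO_Z(-E)$. Both ideals are trivial outside $B(X)$, and they agree outside $W$.

Put $A=\cO_{X,x}$. Generators of $\fa_x$ give generating sections of $\fa\cO_Y$ and $\fa\cO_Z$ over $\Spec A$. Choose a general linear combination $s\in\fa_x$ of them. We may suppose that Lemma~\ref{lem:bertini} applies to $s$ on $Z\times_X\Spec A$, with $M=\fa\cO_Z$. We may also suppose that $s$, as a section of $\fa\cO_Y$, vanishes at no point of $\Sigma\cap\pi^{-1}(x)$. Choose a coherent ideal $\fc$ with
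\[
\fb\subset\fc\subset\fa,\qquad \fc_x=\fb_x+sA .
\]
Let $V$ be the blow-up of $\fc$ and let $\pi'\colon Y'\to X$ be its normalization. This is a model of $X$. It agrees with $Y$ over $X\setminus W$, so $\pi'(B(Y'))\subset W$.

\emph{The model $Y'$ is large.} Let $V^\circ\subset V$ be the open set where $\fb$ generates $\fc\cO_V$. It is affine over $Z$. Over the chart of $Z$ where an element $b$ generates $\fb$, it is obtained by adjoining the fractions $c/b$ with $c\in\fc$. Outside $E$ we have $\fb\cO_Z=\fc\cO_Z=\fa\cO_Z$, so $V^\circ\to Z$ is an isomorphism there. Hence $Y\setminus B(Y)$ is an open subscheme of $Y'$, and it contains all points of codimension one of $Y$.

\emph{The set $B(Y')\cap\pi'^{-1}(x)$ is finite.} We work over $\Spec A$. Let $H\subset V$ be the zero locus of $s$, viewed as a section of $\fc\cO_V$. Its complement is the affine scheme $\Spec A[\fb_x/s]$. Let $w$ be a closed point of $H$. Since $s$ does not generate $\fc\cO_V$ at $w$, we have $w\in V^\circ$. Let $z$ be its image in $Z$, a closed point of the fiber over $x$.

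Let $a$ generate $\fa\cO_{Z,z}$, let $e$ be an equation of $E$ at $z$, and put $\sigma=s/a$. Then $ae$ generates $\fb\cO_{Z,z}$. So $\cO_{V,w}$ is a localization of $\cO_{Z,z}[\sigma/e]$, and $\sigma/e$ vanishes at $w$. It follows that $\sigma$ vanishes at $z$. By the choice of $s$ we have $g(z)\notin\Sigma$, whence $z\notin B(Z)$. Lemma~\ref{lem:bertini} now shows that $V$ is normal at $w$ and that $w$ is not a bad point of $Y'$. Thus $B(Y')\cap\pi'^{-1}(x)$ does not meet the preimage of $H$. It is then both proper and affine over $k(x)$, hence finite.

We continue to work over $\Spec A$. Since $x$ is a generic point of $W$, the whole of $B(Y')$ is now this finite set of closed points. In particular $\cT_{Y'}$ has finite length. By Lemma~\ref{lem:nosections} it has no nonzero global section, so it is zero. Therefore $B(Y')=B_1(Y')=\{y_1,\dots,y_k\}$. By the definition of $B_1$, no $y_i$ lies in the closure of $\Sing(X\setminus\Delta)$, and all proper generizations of $y_i$ are snc.

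Return to $X$, and let $J\subset\cO_{Y'}$ be an ideal whose blow-up is a log resolution as in \ref{ssec:quoted}(a). By the previous paragraph, each $J_{y_i}$ contains a power of the maximal ideal. So there is an ideal $J'$, trivial outside the closure of $\{y_1,\dots,y_k\}$, with $J'_{y_i}=J_{y_i}$ for all $i$. Let $Y''$ be the normalized blow-up of $J'$. By \ref{ssec:models} and \ref{ssec:large} it is a large model, and it agrees with $Y$ over $X\setminus W$. Its points over the $y_i$ are snc, hence not bad. Its other points over $x$ are points of $Y'\setminus B(Y')$.
\end{proof}

\begin{athm}\label{thm:main}
Let $(X,\Delta)$ be a pair and $U=X\setminus\Delta$. There is a projective birational map $\pi\colon Y\to X$, with $Y$ normal, which is an isomorphism over $X\setminus B(X)$, hence over $U$, and has the following properties.
\begin{enumerate}
\item $\Sing Y$ is the closure of $\Sing U$.
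\item On the regular locus of $Y$, the reduced boundary $Y\setminus U$ is a simple normal crossings divisor.
\item Every associated point of $\cQ_Y$ lies in $U$.
\end{enumerate}
\end{athm}

\begin{proof}
The three properties say that $B(Y)=\emptyset$. As $X$ has finite dimension, it suffices to prove $(\mathrm M_d)$ for all $d$. Let $d\ge2$ and assume $(\mathrm M_{d-1})$.

Choose a large model $Y_0$ by Lemma~\ref{lem:large}, and apply $(\mathrm M_{d-1})$ to $Y_0$. This gives a large model $\pi\colon Y\to X$ whose bad locus lies over points of $Y_0$ of codimension at least $d$. By \eqref{eq:dim}, all points of $W=\pi(B(Y))$ have codimension at least $d$ in $X$. Those of codimension exactly $d$ are generic points of $W$, so they are finite in number. Proposition~\ref{prop:step} removes them one at a time without enlarging $W$.
\end{proof}

\section{General Applications}

Recall from \cite[2.7]{Ny} that a \emph{localizing immersion} is an injective map of noetherian schemes given locally by localization of rings. It identifies its source with a subset of its target that is stable under generization, and it preserves local rings \cite[2.8]{Ny}. By a \emph{compactification} of $X\to S$ we mean a factorization into a localizing immersion followed by a proper map.

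\begin{athm}\label{thm:comp}
Let $S$ be admissible and let $f\colon X\to S$ be separated and essentially of finite type, with $X$ normal. Then $f$ has a compactification $X\to Y\to S$, with $Y$ normal and $X$ dense in $Y$, such that
\begin{enumerate}
\item $\Sing Y$ is the closure of $\Sing X$;
\item every associated point of $\cQ_Y$ lies in $X$. In particular, if $X$ is weakly rational, then so is $Y$.
\end{enumerate}
If $f$ is of finite type, then $X$ is open in $Y$, and $Y\setminus X$ may be taken to be the support of a Cartier divisor and to have simple normal crossings on the regular locus of $Y$. In all cases $Y$ may be chosen projective over any given compactification of $f$.
\end{athm}

\begin{proof}
Treating the components of $X$ separately, we may assume that $X$ is integral. A compactification exists by \cite[Theorem 4.1]{Ny}. Given one, let $X_1$ be the normalization of the reduced closure of $X$ in it. Since $X$ is normal, $X_1$ is again a compactification.

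If $f$ is of finite type, put $U=X$. In general, consider the finitely many points of $X_1$ that are generic points of $\Sing X_1$ or associated points of $\cQ_{X_1}$. Let $U$ be obtained from $X_1$ by deleting the closures of those among them that are not in $X$. Then $U\supset X$, since $X$ is stable under generization. Moreover $\Sing X$ is dense in $\Sing U$, and all associated points of $\cQ_U$ lie in $X$.

The normalized blow-up of $X_1\setminus U$ is a pair with complement $U$. Apply Theorem~\ref{thm:main} to it.
\end{proof}

\begin{athm}\label{thm:wr}
Let $X$ be a reduced admissible scheme, and let $U$ be the open set where $X$ is normal and weakly rational. There is a projective birational map $Y\to X$, an isomorphism over $U$, with $Y$ normal and weakly rational.
\end{athm}

\begin{proof}
Apply Theorem~\ref{thm:comp} to the inclusion $U\to X$, with $X$ itself as the given compactification.
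\end{proof}

Next we record the case of one-parameter degenerations.

\begin{aprop}
Let $R$ be an excellent discrete valuation ring containing $\Q$, and let $X$ be a normal projective variety over its fraction field. Then $X$ is the generic fiber of a normal flat projective $R$-scheme $Y$ such that, outside the closure of $\Sing X$, the scheme $Y$ is regular and its reduced special fiber has simple normal crossings. If $X$ is weakly rational, then $Y$ may be taken weakly rational as well. If $X$ has isolated singularities, then $Y$ has only finitely many singular points.
\end{aprop}

\begin{proof}
Apply Theorem~\ref{thm:comp} to the finite-type map $X\to\Spec R$, starting from the closure of $X$ in a projective space over $R$. For the last statement, note that the closure in $Y$ of a closed point of $X$ is finite over $R$.
\end{proof}

\subsection{}\label{ssec:example}
As in \cite{Ny}, being essentially of finite type has been understood locally on the source. In \cite[2.3]{Ny} it is left open whether this agrees, for affine schemes, with the usual notion for rings. It does not, even in dimension one.

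{\small
For each prime number $\ell$ let $u_\ell=1+(\ell-1)x\in\Q[x]$, so that $u_\ell(0)=1$ and $u_\ell(1)=\ell$. Let $R$ be obtained from $\Q[x]$ by inverting all the $u_\ell$, and put
\[
B=\{(f,g)\in R\times\Q[x] : f(0)=g(0),\ f(1)=g(1)\}.
\]
Let $A\subset B$ be the subring of pairs with $f\in\Q[x]$. It is finite over the diagonal subring $\Q[x]$. Inverting $x$ removes the condition at $0$, and $B[1/x]$ is the localization of $A[1/x]$ at the elements $(u_\ell,\ell)$. Likewise, $B[1/(x-1)]$ is the localization of $A[1/(x-1)]$ at the elements $(u_\ell,1)$. Hence $B$ is noetherian and $\Spec B\to\Spec A$ is a localizing immersion. In particular, $\Spec B\to\Spec\Q$ is essentially of finite type.

A unit of $B$ has the form $(c\prod u_\ell^{n_\ell},c')$ with $c,c'\in\Q^\times$. The two conditions give $c=c'$ and $\prod\ell^{n_\ell}=1$, so all units are constant. If $B$ were a localization of a finitely generated $\Q$-algebra, it would therefore be finitely generated. But $B$ maps onto $R$, which is not finitely generated.
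}

\section{Dualizing sheaves at infinity}

\subsection{}
Let $f\colon X\to S$ be as in Theorem~\ref{thm:comp}, with $X$ integral, and fix a dualizing complex $\omega_S^\bullet$. Let $X\xrightarrow{\,i\,}Y\xrightarrow{\,p\,}S$ be a compactification with $Y$ normal and integral. We take for $\omega_Y$ the lowest nonzero homology sheaf of $p^!\omega_S^\bullet$. Since $f^!\cong i^*p^!$ \cite[Theorem 5.3]{Ny}, the restriction of $\omega_Y$ to $X$ does not depend on $Y$. Its direct images on $S$ do depend on $Y$ in general. When $X$ is weakly rational, our compactifications remove this dependence.

\begin{athm}\label{thm:duality}
Let $Y$ satisfy \textup{(i)} and \textup{(ii)} of Theorem~\textup{\ref{thm:comp}}. Then a local section of $\omega_Y$ lifts to a resolution of $Y$ if and only if its restriction to $X$ lifts to a resolution of $X$. If $X$ is weakly rational, then the following hold.
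\begin{enumerate}
\item For every proper birational map $g\colon Y'\to Y$ with $Y'$ normal, the trace map $g_*\omega_{Y'}\to\omega_Y$ is an isomorphism.
\item Up to canonical isomorphism, $\R p_*\omega_Y$ is independent of the choice of such a $Y$.
\item $R^jp_*(\omega_Y\otimes L)=0$ for $j>0$ and every $p$-ample invertible sheaf $L$.
\item If $S$ is the spectrum of a field and $n=\dim Y$, then $H^n(Y,\cE)\to H^n(Y',g^*\cE)$ is an isomorphism for every $g$ as in \textup{(i)} and every vector bundle $\cE$ on $Y$.
\item If $S=\Spec\mathbb C$, then every differential form on the smooth locus of an open subset of $Y$ extends to any resolution of that subset.
\end{enumerate}
\end{athm}

\begin{proof}
The kernel of $\cQ_Y\to i_*\cQ_X$ has no associated point, so it is zero. This is the first assertion.

Now let $X$ be weakly rational, so that $\cK_Y=\omega_Y$. Part (i) follows from the inclusions $\cK_Y=g_*\cK_{Y'}\subset g_*\omega_{Y'}\subset\omega_Y$.

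By \ref{ssec:quoted}(b), the trace map gives an isomorphism $\R\rho_*\omega_{\wt Y}\cong\omega_Y$ for any resolution $\rho\colon\wt Y\to Y$. Two choices of $Y$ have a common resolution over $S$, which yields the isomorphism in (ii). It does not depend on the resolution, by the transitivity of trace maps. For (iii), the projection formula identifies $\R p_*(\omega_Y\otimes L)$ with $\R(p\rho)_*(\omega_{\wt Y}\otimes\rho^*L)$. The sheaf $\rho^*L$ is big and semiample over the image of $p$, so \ref{ssec:quoted}(b) applies.

By Serre duality in the top degree, the map in (iv) is dual to the map $H^0(Y,\cE^\vee\otimes g_*\omega_{Y'})\to H^0(Y,\cE^\vee\otimes\omega_Y)$, which is an isomorphism by (i). Finally, Kebekus and Schnell prove that on a normal complex variety, if the forms of top degree extend to a resolution, then so do the forms of every degree \cite{KS}. This gives (v).
\end{proof}

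\end{document}
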